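\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Nt}{\widetilde{N}}

\begin{document}

\title{Lifting Division Algebras by Radicals over Function Fields of
Smooth $p$-adic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
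Let $F$ be the function field of a smooth projective curve over a complete
discrete valuation ring with finite residue field, and let $\Fh$ be its
completion at the special fiber. We give a short proof of the theorem of
Brussel, McKinnie and Tengan that $\res\colon\Br(F)'\to\Br(\Fh)'$ is split
by an index preserving homomorphism. The splitting is inflation from the
Galois group of one infinite radical extension of $F$. We then recover
their indecomposable and noncrossed product division algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an integral smooth projective curve over a complete discrete
valuation ring whose residue field is finite of characteristic $p$, for
instance over $\Z_p$. Write $F$ for its function field and $\Fh$ for the
completion of $F$ along the special fiber. The main theorem of Brussel,
McKinnie and Tengan \cite{BMT} provides a homomorphism
$$s\colon\Br(\Fh)'\to\Br(F)'$$
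between the prime-to-$p$ parts of the Brauer groups, which is a section of
restriction and preserves the index. We give a simpler proof in the same
generality (Theorem~\ref{main}).

The idea is to lift a single field extension instead of lifting Brauer
classes. By adjoining radicals we build a Galois extension $M/F$ such that
$M\otimes_F\Fh$ is a field in which all prime-to-$p$ roots can be
extracted. Every class in $\Br(\Fh)'$ is then given by a $2$-cocycle on
$\Gal(M/F)$ whose values are roots of unity, and $s$ reads the same cocycle
over $F$. A subgroup on which the cocycle becomes a coboundary defines
splitting fields of equal degree over $F$ and $\Fh$. So the index is
preserved, and the ramification of the lifted class never has to be
computed.

The theorem was designed to produce two kinds of central division algebras:
\emph{noncrossed products}, which have no maximal subfield Galois over the
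center, and \emph{indecomposable} algebras, which admit no nontrivial tensor
factorization, with index larger than period. The first kind goes back to
Amitsur \cite{Am}, the second to \cite{Sa} and \cite{ART}. Brussel found
both over power series fields over number fields (\cite{B95}, \cite{B96}),
and found noncrossed products over $\Q_p(t)$ in \cite{B01}. In
Section~\ref{apps} we use his methods to derive the examples of \cite{BMT},
for all the periods and indexes given there.

We know of three earlier treatments of the lifting theorem. In \cite{BMT}
the map comes from purity, Gysin sequences and proper base change. Its
effect on the index is found by lifting tame covers with Grothendieck's
theorem, comparing residues, and using the vanishing of the Brauer group of
the covering surface. Brussel and Tengan \cite{BT} extend that method to
models that are not smooth. Chen \cite{Ch} treats smooth curves over any
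complete discrete valuation ring, using field patching and the local-global
principle for the index of Harbater, Hartmann and Krashen. We do not address
these two generalizations. Our proof of Theorem~\ref{main} uses none of the
tools just listed. Beyond basic commutative algebra and Galois cohomology it
needs the four classical facts (A)--(D) stated below, which also underlie
the proof in \cite{BMT}.

Several ingredients are borrowed. The choice of one horizontal divisor
through each closed point, and the use of the index formula to find a
splitting field in two steps, come from \cite{BMT}. Lemma~\ref{cover} is the
usual local calculation for Kummer covers (cf.\ \cite{GM}), and
Lemma~\ref{lift} rests on a standard comparison of Picard groups (cf.\
\cite{Te}). Together they replace, for radical covers, Grothendieck's
lifting theorem. Lifts of Galois extensions were used to transfer division
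algebras to non-henselian fields by Hanke \cite{Ha}. What we have not seen
elsewhere is the description of $s$ as an inflation map, and the resulting
proof that it preserves the index.

\medskip
{\bf Notation.} The ring $R$ is a complete discrete valuation ring with
uniformizer $\pi$, fraction field $K$, and finite residue field $k$ of
characteristic $p$. The letter $q$ denotes a prime other than $p$, and $n$ a
positive integer prime to $p$. We put $\mu=\bigcup_n\mu_n$. For a torsion
abelian group $A$, its prime-to-$p$ part is $A'$. The order of a character
$\chi$ is $|\chi|$, and $(\chi,b)$ is the class of the cyclic algebra
defined by $\chi$ and $b$.

\section{Radical covers of smooth curves}

\subsection{Curves and markings}

A \emph{curve} will be an integral scheme $Y$, projective and smooth of
relative dimension one over $R$. We write $K(Y)$ for its function field and
$Y_j=Y\otimes_RR/(\pi^{j+1})$, so that $Y_0$ is the special fiber. Since
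$Y$ is connected and projective and $R$ is complete, the following hold.
\begin{itemize}
\item[(A)] $Y_0$ is connected (\cite{EGA}, IV.18.5.19).
\item[(B)] $\Pic Y=\varprojlim_j\Pic Y_j$ (the existence theorem
\cite{EGA}, III.5.1.6, for line bundles).
\end{itemize}
Both $Y$ and $Y_0$ are regular. By (A), $Y_0=\dv\pi$ is therefore a prime
divisor. We denote its function field by $k(Y_0)$.

For each closed point $y$ choose $t_y\in\OO_{Y,y}$ such that $(\pi,t_y)$ is
the maximal ideal, and let $D_y$ be the prime divisor with local equation
$t_y$ at $y$. We call $V=\{D_y\}$ a \emph{marking} of $Y$. Each $D_y$ is
proper and quasi-finite over $R$, so it is the spectrum of a domain finite
over $R$, and such a domain is local. Thus $y$ is the only closed point of
$D_y$, and $D_y$ restricts to the divisor $y$ on $Y_0$.

Call $f\in K(Y)^\times$ \emph{$q$-marked} if $q\mid v_D(f)$ for every prime
divisor $D\notin V$. As $q$ is invertible on $Y$, this says exactly that
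adjoining a $q$-th root of $f$ gives an extension unramified at all
$D\notin V$.

\subsection{Marked functions and their roots}

\begin{lemma}\label{lift}
Let $Y$ be a curve with a marking, and let $f_0\in k(Y_0)^\times$. There is
a $q$-marked function $f$, a unit along $Y_0$, whose residue $\bar f$
satisfies $f_0=c\,\bar f\,h^q$ with $c,h\in k(Y_0)^\times$ and $c$ algebraic
over $k$.
\end{lemma}

\begin{proof}
The exact sequences
$$0\to\OO_{Y_0}\xrightarrow{\,a\mapsto1+\pi^{j+1}a\,}
\OO_{Y_{j+1}}^\times\to\OO_{Y_j}^\times\to1$$
show that $\ker(\Pic Y_{j+1}\to\Pic Y_j)$ is a quotient of the finite
$p$-group $\H^1(Y_0,\OO_{Y_0})$. By (B), $P=\ker(\Pic Y\to\Pic Y_0)$ is a
pro-$p$ group, so $P=qP$.

Write $\dv f_0=\sum m_y\,y$ and put $E=\sum m_yD_y$. The class of $E$ lies
in $P$, so $E=\dv f+qE'$ for a function $f$ and a divisor $E'$ with class in
$P$. Since $Y_0$ is principal, we may take $E'$ not to involve $Y_0$. Then
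$f$ is $q$-marked and is a unit along $Y_0$. The restriction of $E'$ to
$Y_0$ is a principal divisor $\dv h$, so $\dv f_0=\dv(\bar fh^q)$. A
function on $Y_0$ with trivial divisor is algebraic over $k$.
\end{proof}

\begin{lemma}\label{cover}
Let $Y$ be a curve with a marking $V$, let $f$ be $q$-marked, and let
$\theta^q=f$. The normalization $Z$ of $Y$ in the field $K(Y)(\theta)$ is a
curve, and the prime divisors of $Z$ above $V$ form a marking.
\end{lemma}

\begin{proof}
The extension is separable, so $Z$ is finite over $Y$, and it is projective
and flat over $R$. Fix a closed point $y\in Y$, and put $A=\OO_{Y,y}$ and
$t=t_y$. Since $A$ is factorial and $D_y$ is the only member of $V$ through
$y$, we have $f=ut^eg^q$ with $u\in A^\times$, $g\in K(Y)^\times$ and
$0\le e<q$. If $e=0$, replace $\theta$ by $\theta/g$. Otherwise replace it
by $(\theta/g)^it^j$, where $ie+jq=1$. The field is unchanged, and now
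$b=\theta^q$ is a unit or a unit times $t$. Let $B=A[T]/(T^q-b)$.

If $b$ is a unit, $B$ is \'etale over $A$, so it is regular with parameters
$\pi,t$ at each maximal ideal. Otherwise $B$ is local of dimension two with
maximal ideal $(\pi,t,T)=(\pi,T)$, so it is again regular. In both cases
$A[\theta]$ is a direct factor of $B$, and is the integral closure of $A$ in
$K(Y)(\theta)$.

Hence at each point $z$ above $y$ the ring $\OO_{Z,z}$ has regular
parameters $\pi,t'$, with $t$ a unit times a power of $t'$. So $Z_0$ is
regular, and $Z$ is smooth because $k$ is perfect. The only prime divisor
above $V$ through $z$ is the one defined by $t'$.
\end{proof}

\subsection{An infinite radical extension}

From now on $X$ is a curve with a fixed marking $V$. We put $F=K(X)$ and
$F_0=k(X_0)$, and let $\Fh$ be the completion of $F$ at $X_0$. It has
uniformizer $\pi$, and its residue field is the global field $F_0$.

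\begin{proposition}\label{field}
There is a Galois extension $M/F$ containing $\mu$ such that
$\Mt=M\otimes_F\Fh$ is a field and $\Mt^\times$ is $n$-divisible for all $n$
prime to $p$.
\end{proposition}

\begin{proof}
Inside a separable closure of $F$, call a finite extension $L/F$
\emph{admissible} if it is unramified at all prime divisors of $X$ outside
$V$, and is obtained by successively adjoining radicals of prime exponents
other than $p$. Conjugates and composites of admissible extensions are
admissible, so their union $N$ is Galois over $F$. It contains $\mu$.

Let $L$ be admissible. Applying Lemma~\ref{cover} at each step of the tower,
we see that the normalization $Y$ of $X$ in $L$ is a curve, marked by the
divisors above $V$. In particular $Y_0=\dv\pi$ is the only prime divisor
above $X_0$. So $L\otimes_F\Fh$ is a field, unramified over $\Fh$, with
residue field $k(Y_0)$. It follows that $\Nt=N\otimes_F\Fh$ is an unramified
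field extension of $\Fh$. Its residue field $N_0$ is the union of the fields
$k(Y_0)$, and contains an algebraic closure $\bar k$ of $k$ because
$\mu\subset N$.

Given $f_0\in k(Y_0)^\times$, write $f_0=c\bar fh^q$ as in Lemma~\ref{lift}.
The extension $L(f^{1/q})$ is admissible, so $\bar f$ is a $q$-th power in
$N_0$. So is $c\in\bar k$, and hence so is $f_0$. Thus $N_0^\times$ is
$n$-divisible for all $n$.

Now let $M=\bigcup_nN(\pi^{1/n})$, a Galois extension of $F$. The
polynomials $T^n-\pi$ are Eisenstein over $\Nt$, so $\Mt$ is a field with
residue field $N_0$. It is henselian, being algebraic over $\Fh$. Each
element of $\Mt^\times$ is a unit times a power of a root of $\pi$. The
first factor is an $n$-th power by Hensel's lemma, and the second by
construction.
\end{proof}

\section{Splitting the restriction map by inflation}

\subsection{Splitting fields over the completion}

We use two standard descriptions of Brauer groups.
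\begin{itemize}
\item[(C)] (Witt, Nakayama; \cite{GMS}, II.7, and \cite{JW}, 5.15.) There is
an embedding $\Br(F_0)'\subset\Br(\Fh)'$, compatible with finite extensions
of $\Fh$. Each $\gamma\in\Br(\Fh)'$ is uniquely $\alpha+(\chi,\pi)$ with
$\alpha\in\Br(F_0)'$ and $\chi\in\H^1(F_0,\Q/\Z)'$, the latter viewed as an
unramified character of $\Fh$. If $F_0(\chi)$ is the cyclic extension
defined by $\chi$, then
$$\ind\gamma=|\chi|\cdot\ind\alpha_{F_0(\chi)}.$$
\item[(D)] (Hasse; \cite{GS}, 6.5.) The local invariants identify the Brauer
group of a global function field with the group of elements of sum zero in
$\bigoplus_v\Q/\Z$. A finite extension multiplies invariants by local
degrees.
\end{itemize}

\begin{lemma}\label{split}
Every $\gamma\in\Br(\Fh)'$ is split by a subfield of $\Mt$ of degree at most
$\ind\gamma$ over $\Fh$.
\end{lemma}

\begin{proof}
Write $\gamma=\alpha+(\chi,\pi)$, and let $C/\Fh$ be the unramified cyclic
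extension with residue field $C_0=F_0(\chi)$. By Kummer theory $\Mt$ has no
nontrivial cyclic extension of degree prime to $p$, so $C\subset\Mt$.

Let $d=\ind\alpha_{C_0}$, which is prime to $p$. By weak approximation
choose $b_0\in C_0^\times$ that is a uniformizer at each of the finitely
many places where $\alpha_{C_0}$ has nonzero invariant. Adjoining a $d$-th
root of $b_0$ gives local degree $d$ at these places, and so splits
$\alpha_{C_0}$ by (D). Lift $b_0$ to a unit $b\in C$, and choose
$\theta\in\Mt$ with $\theta^d=b$. Then $C(\theta)$ splits both $\alpha$ and
$(\chi,\pi)$, and its degree over $\Fh$ is at most $|\chi|\,d=\ind\gamma$.
\end{proof}

\subsection{The section and the index}

\begin{theorem}\label{main}
There is a homomorphism $s\colon\Br(\Fh)'\to\Br(F)'$ such that
$\res s(\gamma)=\gamma$ and $\ind s(\gamma)=\ind\gamma$ for every $\gamma$.
\end{theorem}

\begin{proof}
Since $\Mt$ is a field, $G=\Gal(M/F)$ is also $\Gal(\Mt/\Fh)$. For an open
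subgroup $H\subset G$, the inclusions $\mu\subset M^\times\subset\Mt^\times$
give homomorphisms
$$i_H\colon\H^2(H,\mu)\to\Br(M^H)',\qquad
j_H=\res\circ\, i_H\colon\H^2(H,\mu)\to\Br(\Mt^H)',$$
compatible with shrinking $H$. By Proposition~\ref{field} the sequence
$$1\to\mu_n\to\Mt^\times\xrightarrow{\ n\ }\Mt^\times\to1$$
is exact. By Hilbert's Theorem~90 it identifies $\H^2(H,\mu_n)$ with the
$n$-torsion of $\H^2(H,\Mt^\times)=\Br(\Mt/\Mt^H)$. Taking the limit over
$n$, we find that $j_H$ is injective and that its image consists of the
classes split by $\Mt$. By Lemma~\ref{split}, $j_G$ is bijective. Define
$$s=i_G\circ j_G^{-1}.$$
Then $\res\circ\,s$ is the identity, and so $\ind\gamma\le\ind s(\gamma)$.

Conversely, write $\gamma=j_G(c)$. Lemma~\ref{split} gives a splitting field
$\Mt^H$ of $\gamma$ with $[G:H]\le\ind\gamma$. Since $j_H$ is injective,
$c|_H=0$. Hence $M^H$ splits $i_G(c)=s(\gamma)$, and
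$\ind s(\gamma)\le[G:H]\le\ind\gamma$.
\end{proof}

\subsection{Other degrees and comparison with the original map}

In \cite{BMT} restriction is also split in every cohomological degree. The
field $M$ does this as well. Nothing else in this paper depends on the
present subsection.

\begin{proposition}\label{all}
For $a\ge0$, $r\in\Z$ and $\Lambda=\mu_n^{\otimes r}$, the inflation maps
$$\H^a(\Gal(N/F),\Lambda)\to\H^a(F_0,\Lambda),\qquad
\H^a(G,\Lambda)\to\H^a(\Fh,\Lambda)$$
are bijective. Hence inflation from $G$ to $F$ defines a section
$s\colon\H^a(\Fh,\Lambda)\to\H^a(F,\Lambda)$ of restriction, compatible with
cup products.
\end{proposition}

\begin{proof}
We have $\H^1(N_0,\Lambda)=0$ by Kummer theory. For $a\ge2$ we have
$\H^a(N_0,\Lambda)=0$ by Tsen's theorem, since $N_0$ has transcendence
degree one over $\bar k$. As $\Mt$ contains every $\pi^{1/n}$, its absolute
inertia group is pro-$p$, so $\H^a(\Mt,\Lambda)=\H^a(N_0,\Lambda)=0$ for
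$a\ge1$. Apply the Hochschild--Serre spectral sequence to $N_0/F_0$, whose
group is $\Gal(N/F)$, and to $\Mt/\Fh$.
\end{proof}

\begin{remark}
Our $s$ is the map $s_{V,\pi}$ of \cite{BMT}. That map sends
$\alpha+\chi\cup(\pi)$ to $\lambda(\alpha)+\lambda(\chi)\cup(\pi)$, where
$\lambda$ satisfies $\lambda(\beta|_{F_0})=\beta|_F$ for every \'etale
cohomology class $\beta$ on the complement $U$ of finitely many members of
$V$. By Proposition~\ref{all}, any $\alpha\in\H^a(F_0,\Lambda)$ is inflated
from $\Gal(L/F)$ for an admissible Galois extension $L\supset\mu_n$. The
equations in Lemma~\ref{cover} show that the corresponding cover is \'etale
over some such $U$. Inflating to $U$ gives a class $\beta$ with
$\beta|_{F_0}=\alpha$ and $\beta|_F=s(\alpha)$, so
$s(\alpha)=\lambda(\alpha)$. Finally $s$ respects cup products, and it
preserves the Kummer class $(\pi)$ because $\pi^{1/n}\in M$.
\end{remark}

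\section{Indecomposable algebras and noncrossed products}\label{apps}

Let $\gamma\in\Br(\Fh)'$, and let $D$ be the division algebra in the class
$s(\gamma)$. By Theorem~\ref{main}, $D$ has the period and index of
$\gamma$, and $D\otimes_F\Fh$ is the division algebra in the class $\gamma$.
A tensor factorization or a Galois maximal subfield of $D$ yields one of
$D\otimes_F\Fh$. So it suffices to find examples over $\Fh$. The
constructions below are adapted from \cite{B95}, \cite{B96} and \cite{BMT}.

We need two more facts about global function fields. Index equals period;
and finitely many local characters of $q$-power order, at distinct places,
are the localizations of a global character whose order is the largest of
their orders (Grunwald--Wang, \cite{AT}, Chapter~X).

\begin{lemma}\label{classes}
Let $1\le j\le c\le l$. Let $S$ be a set of two or four places of $F_0$,
with a local character $\chi_v$ of order $q^j$ for each $v\in S$. There is a
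class $\gamma=\alpha+(\chi,\pi)$ such that $\chi$ has order $q^c$ and
localizations $\chi_v$, and $\alpha$ has invariants $\pm q^{-l}$ on $S$ and
$0$ elsewhere. It satisfies
$$\per\gamma=q^l,\qquad\ind\gamma=q^{c+l-j},\qquad
\ind(q\gamma)=q^{c+l-j-1}.$$
\end{lemma}

\begin{proof}
To get $\chi$, prescribe also an unramified character of order $q^c$ at one
further place. To get $\alpha$, use (D) with each sign taken equally often.
The nonzero invariants of $\alpha_{F_0(\chi)}$ lie above $S$, where the
invariants have order $q^{l-j}$. So (C) gives the period and index of
$\gamma$. Passing to $q\gamma$ lowers each of $j,c,l$ by one.
\end{proof}

\subsection{Indecomposable algebras over $F$}

\begin{theorem}
If $1\le e\le i\le2e-1$, there is an indecomposable $F$-division algebra of
period $q^e$ and index $q^i$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{classes} with $c=l=e$, $j=2e-i$ and unramified $\chi_v$.
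Then $\per\gamma=q^e$, $\ind\gamma=q^i$ and $\ind(q\gamma)=q^{i-1}$. By
Saltman's criterion (\cite{Sa}, Lemma~3.2), a division algebra of index
$q^i$ whose $q$-th tensor power has index $q^{i-1}$ is indecomposable.
\end{proof}

\subsection{Noncrossed products over $F$}

Let $q^r$ and $q^m$ be the numbers of roots of unity of $q$-power order in
$F_0$ and in $F_0(\mu_q)$ respectively. Thus $m\ge1$, and $m=r$ if $r\ge1$.

\begin{theorem}\label{ncp}
If $l\ge m+r+1$ and $0\le a\le l-m$, there is a noncrossed product
$F$-division algebra of period $q^l$ and index $q^{l+a}$.
\end{theorem}

The corresponding statement in \cite{BMT} has two auxiliary integers in
place of $m$ and $r$. Their smallest permitted values are our $m$ and $r$,
so Theorem~\ref{ncp} covers all its cases.

\begin{proof}
Write $\mathrm{N}v$ for the order of the residue field at a place $v$. By
\v{C}ebotarev's theorem for $F_0(\mu_{q^l})/F_0$, there are distinct places
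$v_1,\dots,v_4$ whose Frobenius elements generate the subgroups fixing
$F_0(\mu_q)$, $F_0$, $F_0(\mu_{q^l})$ and $F_0(\mu_{q^l})$ respectively. The
$q$-parts of $\mathrm{N}v_1-1$ and $\mathrm{N}v_2-1$ are then $q^m$ and
$q^r$, and $\mathrm{N}v_3\equiv1\pmod{q^l}$. Choose local characters of
order $q^m$, totally ramified at $v_1$ and unramified at the other three
places. Lemma~\ref{classes}, with $j=m$ and $c=m+a$, gives
$\gamma=\alpha+(\chi,\pi)$ of period $q^l$ and index $q^{l+a}$.

Suppose $\gamma$ is split by a Galois extension $P/\Fh$ of degree $q^{l+a}$,
with ramification index $e$ and residue field $P_0$. The character attached
to $\gamma_P$ by (C) is $e\chi_{P_0}$, which must vanish. So $E=P_0(\chi)$
is Galois over $F_0$, of degree dividing $e[P_0:F_0]=q^{l+a}$. The
unramified extension of $P$ with residue field $E$ splits $\gamma$ and
$(\chi,\pi)$, so $E$ splits $\alpha$.

Let $\Delta$ be the subgroup of order $q^m$ in $\Gal(F_0(\chi)/F_0)$, and
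let $H$ be its preimage in $\Gal(E/F_0)$. Then $|H|\le q^l$. A decomposition
group at $v_i$ lies in $H$, and has order at least $q^l$ since $E$ splits
$\alpha$. So it equals $H$, and $|H|=q^l$. The ramification is tame, so the
inertia group $I_i$ is cyclic, and $H/I_i$ is generated by a Frobenius
element that acts on $I_i$ as the $\mathrm{N}v_i$-th power.

At $v_3$ this shows that $H$ is abelian. At $v_1$ and $v_2$ it then gives
$|I_1|\le q^m$ and $|I_2|\le q^r$. Now $\Delta$ is a nontrivial quotient of
the cyclic $q$-group $H/I_2$, and $I_1$ maps onto $\Delta$. Hence $I_1$ maps
onto $H/I_2$, and $q^l=|H|\le|I_1||I_2|\le q^{m+r}$, a contradiction.
\end{proof}

\end{document}
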